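\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\ii}{{\mathrm i}}

\begin{document}
\title{{\bf A short construction of multiple front standing waves in the FitzHugh-Nagumo equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract}:
When the FitzHugh-Nagumo equations have two saddle-focus equilibria of equal energy, a theorem of Chen and S\'er\'e provides standing waves with any number of fronts, at distances prescribed by arbitrary large integers. Their proof has to cope with an indefinite Lagrangian and a nonlocal reduced functional. We observe that, if the activator and the \emph{derivative} of the inhibitor are taken as coordinates, the same equations come from a Lagrangian which is local, nonnegative and convex in the velocities. This leads to a short proof of the theorem, by one constrained minimization and cut-and-paste comparisons.
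\end{quote}

\section{Introduction}

Since the work of Turing \cite{T}, the competition between an activator and a diffusing inhibitor has been a standard mechanism for producing stationary patterns. A basic model, with roots in the study of nerve conduction \cite{F,NAY}, is the FitzHugh-Nagumo system
\[
u_t-du_{xx}=f(u)-v,\qquad \tau v_t-v_{xx}=u-\gamma v,
\]
where $f(u)=u(u-\beta)(1-u)$, $0<\beta<1/2$ and $d,\tau,\gamma>0$. Its standing waves solve
\begin{align}
-du''&=f(u)-v, \label{eq_u}\\
-v''&=u-\gamma v, \label{eq_v}
\end{align}
the Euler-Lagrange equations of the indefinite Lagrangian
\[
L(u,v,u',v')=\frac d2(u')^2-\frac12(v')^2+uv-\frac\gamma2v^2-\int_0^uf(s)\,ds .
\]
We take $\gamma=9/(2\beta^2-5\beta+2)$ and set $b=(1+\beta)/3$. Then $(u_-,v_-)=(0,0)$ and $(u_+,v_+)=(2b,2b/\gamma)$ are equilibria with the same energy.

Let $H_\pm$ be the affine space of continuous functions $u$ with $u\in H^1(-\infty,0)$ and $u-u_\pm\in H^1(0,\infty)$. For $u\in H_\pm$, the only bounded solution $v$ of \eqref{eq_v} is the convolution $\cL u=\frac1{2\sqrt\gamma}e^{-\sqrt\gamma|\cdot|}*u$. Put
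\[
J(u)=\int_\bR L\big(u,\cL u,u',(\cL u)'\big)\,dx .
\]
The basic front is due to Chen, Kung and Morita \cite{CKM}.

\begin{thm}\label{thm:exist}
Let $\beta$ and $\gamma$ be as above. If $d>\gamma^{-2}$, then $J$ attains its minimum on $H_+$.
\end{thm}

Fix any minimizer $u^*$ and let $v^*=\cL u^*$. This pair is a standing front from $(u_-,v_-)$ to $(u_+,v_+)$, and $(u_*,v_*)(x):=(u^*,v^*)(-x)$ is a front in the opposite direction. Our standing hypothesis is
\begin{equation}\label{Hy}
\begin{split}
&0<\beta<1/2,\qquad \gamma=9/(2\beta^2-5\beta+2),\\
&\max\big(1,\,2+\beta\gamma-2\sqrt{1+\beta\gamma}\,\big)<\gamma^2d<2+\beta\gamma+2\sqrt{1+\beta\gamma}.
\end{split}
\end{equation}
It makes both equilibria saddle-foci, with the same eigenvalues $\pm\lambda\pm\ii\omega$, where $\lambda,\omega>0$ (see the Appendix). The purpose of this paper is to give a short proof of the following theorem of Chen and S\'er\'e \cite[Theorem 1.2]{CS}.

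\begin{thm}\label{thm:multi}
Under hypothesis \eqref{Hy} there exist $\kappa_+,\kappa_-\in\bR$ such that to every $\sigma>0$ corresponds a number $\Delta_\sigma>0$ with the following property. Let $N\ge1$ and let $\bn=(n_1,\dots,n_N)$ consist of integers $n_i\ge\Delta_\sigma$. Then there are $X_1,\dots,X_N>0$ and a solution $(\hat u_\bn,\hat v_\bn)$ of \eqref{eq_u}-\eqref{eq_v} such that, with
\[
C_0=0,\quad C_i=C_{i-1}+X_i,\quad A_i=X_i/2\quad(1\le i\le N),\quad A_0=A_{N+1}=+\infty,
\]
one has:

\smallskip\noindent
{\rm(a)} if $i\in[1,N]$ is odd, then $|X_i-2\pi n_i/\omega-\kappa_+|<\sigma$ and
\[
\|(\hat u_\bn,\hat v_\bn)(\cdot+C_i)-(u_*,v_*)\|_{H^1(-A_i,A_{i+1})}<\sigma;
\]
{\rm(b)} if $i\in[0,N]$ is even, then $|X_i-2\pi n_i/\omega-\kappa_-|<\sigma$ (for $i\neq0$) and
\[
\|(\hat u_\bn,\hat v_\bn)(\cdot+C_i)-(u^*,v^*)\|_{H^1(-A_i,A_{i+1})}<\sigma.
\]
Moreover $\hat u_\bn$ is a local minimizer of $J$ for the $H^1(\bR)$ metric.
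\end{thm}

Note that $\Delta_\sigma$ does not depend on $N$. The last assertion is obtained in \cite{CS} in the course of the proof. It is the only feature of the construction that enters the stability theorem \cite[Theorem 1.4]{CS}, which therefore applies to the waves found here. We do not reprove that theorem, nor the result of \cite{CS} on unstable waves.

Multibump orbits near a saddle-focus were found by Devaney \cite{D} under a transversality assumption, which is not available here. Buffoni and S\'er\'e \cite{BS} showed how to do without it: analyticity isolates the basic orbit, and the oscillating sign of the energy near the equilibrium selects the distances between bumps. Related results for the extended Fisher-Kolmogorov equation are in \cite{KV,KKV}. Chen and S\'er\'e carried the scheme of \cite{BS} over to the nonlocal functional $J$. They use a concentration-compactness analysis, a global study of the unstable manifolds which shows that all critical points are isolated, a boundary value lemma adapted from \cite{BS}, and nonlocal Lyapunov-Schmidt reductions.

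We keep the two ideas of \cite{BS}, but need none of these four tools. The reason is Lemma \ref{lem:dual}, which writes $J(u)$ as the \emph{minimum}, over an auxiliary function $q$, of a local nonnegative action. Its integrand is the sum of squares found in \cite{CKM} (see \cite[Proposition 2.4]{CS}), with $v'$ released as an independent variable $q$ and $\gamma v-u$ replaced by $q'$. This is an instance of the classical complementary energy principle \cite{ET}; we have not seen it applied to this problem. Once the action is local, paths can be cut and pasted. As a result the minimizing fronts are parametrized by one real number, which makes their isolatedness easy, and the comparisons involve one front at a time, which gives the uniformity in $N$. The splicing argument of Lemma \ref{lem:splice}, and the device of minimizing under constraints that turn out to be inactive, are familiar from Aubry-Mather theory (see e.g. \cite{Ma}). Lemma \ref{lem:energy} is a version of the energy estimate in \cite{BS} and \cite[Lemma 2.9]{CS}, and we prove it directly. Apart from Theorem \ref{thm:exist}, which supplies the front appearing in the statement, only textbook results are used.

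\section{Preliminaries}

Let $W(U)=\frac14(U^2-b^2)^2$, so that $f(u)=u/\gamma-W'(u-b)$ (see the Appendix). In the variables
\[
y=(U,q)=(u-b,\,v'),
\]
system \eqref{eq_u}-\eqref{eq_v} becomes
\begin{equation}\label{EL}
dU''=W'(U)+q'/\gamma,\qquad q''=\gamma q-U'.
\end{equation}
Conversely, a solution of \eqref{EL} gives a solution of \eqref{eq_u}-\eqref{eq_v} through
\begin{equation}\label{back}
u=U+b,\qquad v=(U+b+q')/\gamma,\qquad\text{and then}\quad v'=q.
\end{equation}
The two equilibria are now $\pm p$, where $p=(b,0)$. System \eqref{EL} is the Euler-Lagrange system of
\[
K(y,y')=\frac12\Big(d-\frac1{\gamma^2}\Big)(U')^2+\frac1{2\gamma}(q')^2+\frac12\Big(q-\frac{U'}\gamma\Big)^2+W(U),
\]
and it conserves the energy
\[
E=\frac d2(U')^2+\frac1{2\gamma}(q')^2-\frac12q^2-W(U).
\]
We write $\cA(y;I)=\int_IK(y,y')\,dx$ and $\cA(y)=\cA(y;\bR)$. The action $\cA$ is invariant under translations, under $y\mapsto-y$, and under $y\mapsto(-U,q)(-\,\cdot)$. Since $d>\gamma^{-2}$, there is $c_0>0$ such that
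\begin{equation}\label{coer}
K(y,y')\ge c_0\big(|y'|^2+|y\mp p|^2\big)\qquad\text{whenever }\pm U\ge-b/2 .
\end{equation}

\begin{lem}\label{lem:dual}
If $u\in H_\pm$, then
\[
J(u)=\min_{q\in H^1(\bR)}\cA(u-b,q),
\]
and the minimum is attained at $q=(\cL u)'$.
\end{lem}

\begin{proof}
Let $v=\cL u$. The function $q=v'=\cL(u')$ lies in $H^2(\bR)$ and solves $q''=\gamma q-u'$. This is the Euler equation of the convex functional $q\mapsto\cA(u-b,q)$, so $v'$ is a minimizer. From $\gamma v-u=v''$ and $\int_0^uf=u^2/(2\gamma)-W(u-b)$ we get
\[
L=\frac d2(u')^2-\frac12(v')^2-\frac1{2\gamma}(v'')^2+W(u-b).
\]
Hence, for $q=v'$,
\[
K-L=\gamma^{-1}\big((v'')^2+v'(\gamma v'-u')\big)=\gamma^{-1}(v'v'')',
\]
which has integral zero.
\end{proof}

Let $\cH=\{(u-b,q):u\in H_+,\ q\in H^1(\bR)\}$ and $m=J(u^*)$. By Lemma \ref{lem:dual}, $m$ is the minimum of $\cA$ on $\cH$, and it is attained at
\[
y^*=(U^*,q^*):=(u^*-b,(v^*)').
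\]
We call any minimizer of $\cA$ on $\cH$ a \emph{minimal front}. Minimal fronts are smooth solutions of \eqref{EL}.

\begin{lem}\label{lem:splice}
Two minimal fronts that agree at one point $x_0$ are identical. The first component $U$ of a minimal front has exactly one zero. If this zero is the origin, then $U$ is odd and $q$ is even.
\end{lem}

\begin{proof}
Exchanging the restrictions of the two fronts to $(x_0,\infty)$ produces two elements of $\cH$ with total action $2m$. Both are therefore minimal and solve \eqref{EL}. Each of them agrees with one of the given fronts to the left of $x_0$ and with the other to the right, so the first claim follows from uniqueness for the Cauchy problem.

If $U(x_0)=0$, the minimal front $(-U,q)(2x_0-\cdot)$ agrees with $y$ at $x_0$, hence everywhere. Thus $U$ is odd, and $q$ is even, about each zero of $U$. Since $U(\pm\infty)=\pm b$, there is a zero, and a second one would make $U$ periodic.
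\end{proof}

It suffices to prove Theorem \ref{thm:multi} for one translate of $u^*$. Indeed, if $u^*$ is replaced by $u^*(\cdot-s)$, we translate the solution by $s$, add $2s$ to $C_i$ for odd $i$, and replace $\kappa_\pm$ by $\kappa_\pm\pm2s$. The midpoints $(C_{i-1}+C_i)/2$ then move by $s$, and the quantities estimated in (a) and (b) are unchanged. \emph{From now on we assume $U^*(0)=0$.} By Lemma \ref{lem:splice}, $U^*(x)$ has the sign of $x$, and the reversed front $(u_*,v_*)$ corresponds to $(U^*,-q^*)(-\,\cdot)=-y^*$.

Define
\[
\cY=\{y\in\cH:\ U(0)=0,\ \ \pm U\ge-b/2\text{ on }\bR_\pm\},
\]
and let $\cM$ be the set of minimal fronts with $U(0)=0$. Lemma \ref{lem:splice} shows that $\cM\subset\cY$ and that $y\mapsto q(0)$ is injective on $\cM$.

\begin{lem}\label{lem:compact}
If $y_k\in\cY$ and $\cA(y_k)\to m$, then a subsequence converges in the $H^1(\bR)$ metric to an element of $\cM$. In particular $\cM$ is compact.
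\end{lem}

\begin{proof}
By \eqref{coer}, $y_k-y^*$ is bounded in $H^1(\bR)$. Along a subsequence, $y_k$ converges weakly and locally uniformly to some $y\in\cY$. We have $\cA(y)=\frac12\|\Phi(y)\|_{L^2}^2$, where
\[
\Phi(y)=\Big(\sqrt{d-\gamma^{-2}}\,U',\ \frac{q'}{\sqrt\gamma},\ q-\frac{U'}\gamma,\ \frac{U^2-b^2}{\sqrt2}\Big),
\]
and $\Phi(y_k)\rightharpoonup\Phi(y)$ in $L^2$. As $\cA(y)\ge m$, it follows that $y\in\cM$ and that $\Phi(y_k)\to\Phi(y)$ strongly. So $y_k'$, $q_k$ and $U_k^2-b^2$ converge in $L^2$. Finally, on $\bR_\pm$ we have $U_k\mp b=(U_k^2-b^2)/(U_k\pm b)$ with $|U_k\pm b|\ge b/2$, and dominated convergence gives $U_k-U\to0$ in $L^2$.
\end{proof}

The next lemma gives the energy of a solution that follows $y^*$ to the equilibrium $p$ and then leaves along $-y^*$.

\begin{lem}\label{lem:energy}
There exist $c>0$ and $\kappa\in\bR$ with the following property. If $y$ solves \eqref{EL} on $[0,T]$ and
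\[
\varepsilon=\|y-y^*\|_{H^1(0,T/2)}+\|y+y^*(\cdot-T)\|_{H^1(T/2,T)},
\]
then the energy of $y$ satisfies
\[
e^{\lambda T}E=-c\sin\big(\omega(T-\kappa)\big)+o(1)\qquad\text{as }T\to\infty\text{ and }\varepsilon\to0.
\]
\end{lem}

\begin{proof}
Put $\Lambda=\lambda+\ii\omega$. A real linear change of coordinates turns $(y-p,y')$ into $z=(\xi,\eta)\in\mathbb C^2$, with
\[
\xi'=-\Lambda\xi+O(|z|^2),\qquad\eta'=\Lambda\eta+O(|z|^2).
\]
The quadratic part of $E$ at $z=0$ is nonzero and is conserved by the linearized flow. This flow multiplies each quadratic monomial in $\xi,\bar\xi,\eta,\bar\eta$ by an exponential, which is constant only for $\xi\eta$ and its conjugate. After multiplying $\eta$ by a complex constant, we thus have
\begin{equation}\label{Equad}
E=\operatorname{Re}(\xi\eta)+O(|z|^3).
\end{equation}

Consider a nonconstant solution that stays, for $s\le x\le t$, in a small fixed ball $B$ centered at $z=0$. The function $|\eta|^2-|\xi|^2$ is strictly increasing there, since its derivative is $2\lambda|z|^2+O(|z|^3)$. If $|\eta|\le|\xi|$ on $[s,t]$, then $\xi'/\xi=-\Lambda+O(|\xi|)$. Hence $|\xi|$ decays at rate at least $\lambda/2$, so $\int_s^t|\xi|=O(|z(s)|)$, and integration gives
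\begin{equation}\label{in}
e^{\Lambda t}\xi(t)=e^{\Lambda s}\xi(s)\,\exp O(|z(s)|).
\end{equation}
In the same way, if $|\xi|\le|\eta|$ on $[s,t]$, then
\begin{equation}\label{out}
e^{-\Lambda s}\eta(s)=e^{-\Lambda t}\eta(t)\,\exp O(|z(t)|).
\end{equation}
The implied constants do not depend on $s$, $t$ or the solution.

Let $z^*=(\xi^*,\eta^*)$ and $z_*=(\xi_*,\eta_*)$ represent $y^*$ and $-y^*$. Since \eqref{EL} gives $(y^*)'\in H^1(\bR)$, we have $z^*(+\infty)=z_*(-\infty)=0$. The monotonicity above forces $|\eta^*|<|\xi^*|$ near $+\infty$ and $|\xi_*|<|\eta_*|$ near $-\infty$. By \eqref{in} and \eqref{out}, the limits
\[
\xi_\infty=\lim_{\ell\to+\infty}e^{\Lambda\ell}\xi^*(\ell),\qquad
\eta_\infty=\lim_{\ell\to+\infty}e^{\Lambda\ell}\eta_*(-\ell)
\]
exist and are nonzero. Choose $c>0$ and $\kappa$ so that $\xi_\infty\eta_\infty=-\ii c\,e^{\ii\omega\kappa}$.

Now let $T\to\infty$ and $\varepsilon\to0$. The difference $w$ of two bounded solutions of \eqref{EL} satisfies $|w''|\le C(|w|+|w'|)$, so its $H^1$ norm controls its $C^1$ norm. Therefore $z-z^*\to0$ uniformly on $[0,T/2]$, and $z-z_*(\cdot-T)\to0$ uniformly on $[T/2,T]$. Fix a large $\ell$. Eventually $z$ stays in $B$ on $[\ell,T-\ell]$, and $|\eta|^2-|\xi|^2$ is negative at $\ell$ and positive at $T-\ell$. Let $t$ be its unique zero in between; it does not change when $\ell$ is increased. Applying \eqref{in} on $[\ell,t]$ and \eqref{out} on $[t,T-\ell]$, we find
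\[
e^{\Lambda T}\xi(t)\eta(t)=e^{\Lambda\ell}\xi(\ell)\cdot e^{\Lambda\ell}\eta(T-\ell)\cdot\exp O\big(|z(\ell)|+|z(T-\ell)|\big).
\]
Here $z(\ell)\to z^*(\ell)$ and $z(T-\ell)\to z_*(-\ell)$. Since $\ell$ is arbitrarily large, $e^{\Lambda T}\xi(t)\eta(t)\to\xi_\infty\eta_\infty$. In particular $|z(t)|^2=2|\xi(t)\eta(t)|=O(e^{-\lambda T})$. Evaluating \eqref{Equad} at $t$ yields $e^{\lambda T}E=\operatorname{Re}(\xi_\infty\eta_\infty e^{-\ii\omega T})+o(1)$, as claimed.
\end{proof}

\section{Isolated minimizers}

This section shows that minimal fronts are isolated up to translation. We use the analytic implicit function theorem \cite[Chapter 4]{BT}: if $Z$ is a Banach space, $G:\bR\times Z\to Z$ is real analytic, $G(0,0)=0$ and $\partial_\phi G(0,0)$ is invertible, then the zeros $(t,\phi)$ of $G$ near the origin form the graph of a real analytic map $t\mapsto\phi(t)$.

\begin{prop}\label{prop:finite}
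The set $\cM$ is finite.
\end{prop}

\begin{proof}
Otherwise, by Lemma \ref{lem:compact}, the accumulation points of $\cM$ form a nonempty compact set. Choose one of them, $\bar y=(\bar U,\bar q)$, with $\bar q(0)$ as large as possible. The second variation of $\cA$ at $\bar y$ is the quadratic form
\[
Q(\phi)=\int_\bR\Big\{\Big(d-\frac1{\gamma^2}\Big)(\phi_1')^2+\frac{(\phi_2')^2}\gamma+\Big(\phi_2-\frac{\phi_1'}\gamma\Big)^2+(3\bar U^2-b^2)\phi_1^2\Big\}dx ,
\]
which is nonnegative on $H^1=H^1(\bR;\bR^2)$.

We claim that the self-adjoint operator defined by $Q$ on the Hilbert space $Z=\{\phi\in H^1:\phi(0)=0\}$ is invertible. Since $3\bar U^2-b^2\to2b^2$ at $\pm\infty$, it is a compact perturbation of a coercive operator, so only injectivity has to be checked. If $\phi\in Z$ is in its kernel, then $\phi^\pm=\phi\,\mathbf 1_{\bR_\pm}$ belong to $H^1$ and $Q(\phi^+)+Q(\phi^-)=Q(\phi)=0$. Thus $\phi^+$ and $\phi^-$ minimize $Q$ on $H^1$, and solve the linearization of \eqref{EL} on the whole line. Each vanishes on a half-line, so both are zero. This proves the claim.

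Fix $\psi\in H^1$ with $\psi(0)=(0,1)$. The elements of $\cH$ with $U(0)=0$ are the paths $\bar y+t\psi+\phi$ with $(t,\phi)\in\bR\times Z$, and their action is a continuous polynomial in $(t,\phi)$. Apply the implicit function theorem to its gradient in $\phi$. We obtain an analytic curve $y_t=\bar y+t\psi+\phi(t)$ containing all elements of $\cM$ near $\bar y$. The zeros of the analytic function $t\mapsto\cA(y_t)-m$ accumulate at $0$, so it vanishes for all small $t$. Hence every $y_t$ with $t$ small lies in $\cM$ and is an accumulation point of $\cM$. But $y_t(0)=(0,\bar q(0)+t)$, which for $t>0$ contradicts the choice of $\bar y$.
\end{proof}

\begin{cor}\label{cor:strict}
There is $r>0$ such that, if $y_k\in\cY$, $|q_k(0)-q^*(0)|\le r$ and $\cA(y_k)\to m$, then $\|y_k-y^*\|_{H^1(\bR)}\to0$.
\end{cor}

\begin{proof}
As $\cM$ is finite and $y\mapsto q(0)$ is injective on it, we may choose $r$ so that $y^*$ is the only element of $\cM$ with $|q(0)-q^*(0)|\le r$. Now apply Lemma \ref{lem:compact}.
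\end{proof}

\section{Construction of multi-front waves}

Let $\Delta$ be large, let $n_1,\dots,n_N\ge\Delta$ be integers, and set $T_i=\kappa+2\pi n_i/\omega$. In this section $o(1)$ denotes a quantity that tends to zero as $\Delta\to\infty$, \emph{uniformly in $N$, $\bn$ and $i$}.

Consider a path $y\in H^1_{\rm loc}(\bR;\bR^2)$ of finite action together with points $C_0<\dots<C_N$. Write $X_i=C_i-C_{i-1}$, $C_{-1}=-\infty$ and $C_{N+1}=+\infty$. We call these data \emph{admissible} if
\begin{align*}
(S_1)\quad&U(C_i)=0\ \text{ and }\ |(-1)^iq(C_i)-q^*(0)|\le r&&(0\le i\le N),\\
(S_2)\quad&|X_i-T_i|\le\pi/(2\omega)&&(1\le i\le N),\\
(S_3)\quad&(-1)^iU\ge-b/2\ \text{ on }(C_i,C_{i+1})&&(-1\le i\le N).
\end{align*}
There are piecewise affine admissible paths. Take a minimizing sequence for $\cA$ among admissible data, translated so that $C_0=0$. By $(S_2)$ and \eqref{coer}, along a subsequence the points $C_i$ converge, and the paths converge weakly in $H^1_{\rm loc}$ and locally uniformly. The constraints pass to the limit and $\cA$ is lower semicontinuous. So there is a minimizer $\hat y=(\hat U,\hat q)$, with points $0=C_0<\dots<C_N$. With $A_i$ as in Theorem \ref{thm:multi}, put
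\[
y_i^*=(-1)^iy^*(\cdot-C_i),\qquad I_i=(C_i-A_i,\,C_i+A_{i+1})\qquad(0\le i\le N).
\]
The next three lemmas locate the fronts of $\hat y$, determine their distances, and remove the constraints.

\begin{lem}\label{lem:shape}
$\|\hat y-y_i^*\|_{H^1(I_i)}=o(1)$ for $0\le i\le N$.
\end{lem}

\begin{proof}
On a gap $[C_{i-1},C_i]$, $1\le i\le N$, compare $\hat y$ with the path that has the same end values, equals $(-1)^{i-1}p$ on $[C_{i-1}+1,C_i-1]$, and is affine on the two remaining unit intervals. This shows that $\cA(\hat y;[C_{i-1},C_i])$ is bounded by a constant independent of $N$, $\bn$ and $i$. By \eqref{coer}, the middle third of the gap contains a point $t_i$ with
\[
\hat y(t_i)=(-1)^{i-1}p+o(1).
\]
Set $t_0=-\infty$ and $t_{N+1}=+\infty$.

For $0\le i\le N$, replace $\hat y$ on $(t_i,t_{i+1})$ by $y_i^*$, interpolating affinely on a unit interval at each finite end. The new path is admissible with the same points $C_j$, because $U^*(x)$ has the sign of $x$. The affine pieces have action $o(1)$, since their end values are within $o(1)$ of the same equilibrium. By minimality,
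\[
\cA(\hat y;(t_i,t_{i+1}))\le m+o(1).
\]
Next extend the restriction of $\hat y$ to $(t_i,t_{i+1})$ to the whole line: at each finite end, join it affinely to the nearby equilibrium on a unit interval, and keep it constant beyond. After translation by $-C_i$ and multiplication by $(-1)^i$, this is an element of $\cY$ with $|q(0)-q^*(0)|\le r$ and with action $m+o(1)$. Corollary \ref{cor:strict} gives
\[
\|\hat y-y_i^*\|_{H^1(t_i,t_{i+1})}=o(1).
\]
Finally, on the middle third of $[C_{i-1},C_i]$, both $y_{i-1}^*$ and $y_i^*$ are within $o(1)$ of $(-1)^{i-1}p$ in the $H^1$ norm. So each $t_i$ may be replaced by the midpoint of its gap.
\end{proof}

\begin{lem}\label{lem:distance}
$X_i-T_i=o(1)$ for $1\le i\le N$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:shape}, $(-1)^{i-1}\hat U\ge-o(1)$ on $(C_{i-1},C_i)$. Hence $(S_3)$ is not active there, and $\hat y$ solves \eqref{EL} on this gap, with some energy $E_i$. Let $s_i=X_i-T_i$. Lemma \ref{lem:energy}, applied to $(-1)^{i-1}\hat y(\cdot+C_{i-1})$ with $T=X_i$, gives
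\[
e^{\lambda X_i}E_i=-c\sin(\omega s_i)+o(1).
\]
Now stretch the gap linearly by a factor $\theta$, and translate the part of $\hat y$ to its right accordingly. This preserves $(S_1)$ and $(S_3)$. On the gap, the integrals of the terms of $K$ of degree $2,1,0$ in $y'$ are multiplied by $\theta^{-1},1,\theta$. So the derivative of the action at $\theta=1$ is $-X_iE_i$. If $s_i>0$, then $(S_2)$ allows us to shorten the gap, and minimality gives $E_i\ge0$. If $s_i<0$ we may lengthen it, and $E_i\le0$. In all cases $s_iE_i\ge0$, whence $s_i\sin(\omega s_i)\le o(1)$. Since $|\omega s_i|\le\pi/2$, this implies $s_i=o(1)$.
\end{proof}

\begin{lem}\label{lem:interior}
If $\Delta$ is large enough, independently of $N$, then $\hat y$ is a local minimizer of $\cA$ on $\hat y+H^1(\bR;\bR^2)$.
\end{lem}

\begin{proof}
Fix $\rho\in(0,\pi/(8\omega))$ such that $|U^*|<b/4$ and $|q^*-q^*(0)|<r/2$ on $[-\rho,\rho]$, and let $\delta=\min\{b/4,\,r/2,\,U^*(\rho)\}>0$. For large $\Delta$, Lemmas \ref{lem:shape} and \ref{lem:distance} give $|\hat y-y_i^*|<\delta/2$ on $I_i$ and $|X_i-T_i|<\pi/(4\omega)$, for all $i$.

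Let $y=\hat y+\phi$, with $\phi\in H^1$ and $\|\phi\|_{L^\infty}<\delta/2$. Then $|y-y_i^*|<\delta$ on $I_i$. Hence $U$ has opposite signs at $C_i-\rho$ and $C_i+\rho$, and vanishes at a point $C_i'$ with $|C_i'-C_i|<\rho$. The path $y$ is admissible with the points $C_i'$. Indeed, $(S_1)$ holds because $r/2+\delta\le r$, and $(S_2)$ because $\pi/(4\omega)+2\rho<\pi/(2\omega)$. Condition $(S_3)$ holds because $\delta\le b/4$ and $\pm U^*(x)>-b/4$ whenever $\pm x\ge-\rho$. Therefore $\cA(y)\ge\cA(\hat y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
By Lemma \ref{lem:interior}, $\hat y$ solves \eqref{EL} on $\bR$. Let $(\hat u_\bn,\hat v_\bn)$ be the solution of \eqref{eq_u}-\eqref{eq_v} given by \eqref{back}. The three identities in \eqref{back} show that, on any interval, the $H^1$ distance between two solutions of \eqref{eq_u}-\eqref{eq_v} is at most a fixed multiple of the $H^1$ distance between the corresponding solutions of \eqref{EL}. Recall that $y^*$ and $-y^*$ correspond to $(u^*,v^*)$ and $(u_*,v_*)$. So Lemmas \ref{lem:shape} and \ref{lem:distance} give (a) and (b), with $\kappa_+=\kappa_-=\kappa$, as soon as $\Delta$ exceeds a number $\Delta_\sigma$ independent of $N$.

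By $(S_3)$ and \eqref{coer}, $\hat u_\bn$ belongs to $H_+$ if $N$ is even and to $H_-$ if $N$ is odd, and $\hat q\in H^1(\bR)$. The second equation in \eqref{EL} then gives $\hat q=(\cL\hat u_\bn)'$. If $u$ is close to $\hat u_\bn$ in $H^1$, then $(\cL u)'$ is close to $\hat q$ in $H^1$, and Lemmas \ref{lem:dual} and \ref{lem:interior} yield
\[
J(u)=\cA\big(u-b,(\cL u)'\big)\ge\cA(\hat y)=J(\hat u_\bn).\qedhere
\]
\end{proof}

\section{Appendix}

We verify the two consequences of \eqref{Hy} used above. With $b=(1+\beta)/3$, the choice of $\gamma$ is equivalent to $\beta+1/\gamma=2b^2$. Therefore
\[
u/\gamma-f(u)=u^3-3bu^2+2b^2u=u(u-b)(u-2b)=W'(u-b).
\]
In particular $f'(u_\pm)=-\beta$. At either equilibrium, the linearization of \eqref{eq_u}-\eqref{eq_v} thus has the characteristic equation
\[
(d\mu^2-\beta)(\mu^2-\gamma)+1=0 .
\]
As a quadratic equation for $\mu^2$, it has discriminant
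\[
(\gamma d-\beta)^2-4d=\gamma^{-2}\big[(\gamma^2d-2-\beta\gamma)^2-4(1+\beta\gamma)\big],
\]
which is negative under \eqref{Hy}. So $\mu^2$ is not real, and the four roots are $\pm\lambda\pm\ii\omega$ with $\lambda,\omega>0$. System \eqref{EL} has the same eigenvalues at $\pm p$, since $(u,v,u',v')\mapsto(y,y')=(u-b,v',u',\gamma v-u)$ is an affine isomorphism of phase spaces.

\end{document}
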